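\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{$C^*$-algebra}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qstIntro}[thmIntro]{Question}

\title[Infinite real rank for tensor products]{Infinite real rank for tensor products of zero-dimensional $C^*$-algebras}
\author{Claude}
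\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple, separable, unital \ca{} $B$ of real rank zero and stable rank one whose minimal tensor square $B\otimes B$ is stably finite and has infinite real rank and infinite stable rank.
Hence the real rank of a tensor product admits no bound in terms of the real ranks of the factors.

The real rank is also infinite for all higher tensor powers of $B$, and for the tensor product of $B$ with the multiplier algebra $\prod_k M_k$.
\end{abstract}

\maketitle

\section{Introduction}

Covering dimension has two classical counterparts for \ca{s}: Rieffel's stable rank \cite{Rie83} and the real rank of Brown and Pedersen \cite{BP91}.
The conditions $\sr(A)=1$ and $\rr(A)=0$ together play the role of dimension zero.
A basic task is to find out which theorems of dimension theory survive for these invariants.
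Thiel proved that the sum theorem does, up to an error of one: $\rr(A)\leq\rr(I)+\rr(A/I)+1$ for every ideal $I\subseteq A$ \cite[Theorem~2.4]{Thi23}.
In \cite{Thi24} he studied the formula $\dim\beta X=\dim X$ and disproved two conjectures of Brown and Pedersen about multiplier algebras.

Our subject is the product theorem $\dim(X\times Y)\leq\dim X+\dim Y$.
Its analog for minimal tensor products would be
\begin{equation}\label{eq:product}
\rr(A\otimes B)\leq\rr(A)+\rr(B).
\end{equation}
This holds if $A=C(X)$, by Nagisa, Osaka and Phillips \cite{NOP01}.
Kodaka and Osaka \cite{KO95} found two algebras of real rank zero for which it fails, and Osaka \cite{Osa99} showed that it fails for $A=B=\mathcal B(\ell^2)$.
The maximal tensor square of $\mathcal B(\ell^2)$ is examined in \cite[Section~4]{Thi24}.
The lower bound obtained in these examples is~$1$.
They leave open whether \eqref{eq:product} holds with a bounded error, as the sum theorem does, and whether it holds for simple algebras.

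For simple, unital, infinite-dimensional factors, the known results suggest that the tensor product is very regular.
If one factor is not stably finite, then the product is purely infinite by a theorem of Kirchberg \cite[Theorem~4.1.10]{Ror02}, and so has real rank zero.
Dykema \cite{Dyk99} proved stable rank one for tensor products of many reduced free products.
Fu \cite[Theorem~9.5]{Fu26} recently proved that $\sr(A\otimes B)=1$, and hence $\rr(A\otimes B)\leq1$, if $A$ is separable, nuclear and of stable rank one and $B$ is stably finite.
The solution of the quasitrace problem \cite{OAI26} does produce simple algebras of stable rank one with a purely infinite tensor product \cite[Section~5]{BR26}.
Such a product has infinite stable rank, but its real rank is again zero.

We show that there is no product theorem for the real rank in any form.

\begin{thmIntro}[\ref{prp:B}, \ref{cor:powers}]\label{thm:A}
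There is a simple, separable, unital \ca{} $B$ with $\rr(B)=0$ and $\sr(B)=1$ such that, for every $n\geq2$, the minimal tensor power $B^{\otimes n}$ is simple and quasidiagonal (hence stably finite), and
\[
\rr(B^{\otimes n})=\sr(B^{\otimes n})=\infty.
\]
\end{thmIntro}

We know of no earlier pair of real rank zero algebras whose tensor product was shown to have real rank at least two or, for simple factors, nonzero real rank.
Theorem~\ref{thm:A} also shows that Fu's theorem fails without nuclearity even when the tensor product is assumed to be stably finite.

One of the factors can be taken to be a von Neumann algebra of type~I, namely the multiplier algebra of an AF-algebra.

\begin{thmIntro}[\ref{cor:mult}]
For the same algebra $B$ and $A=\bigoplus_k M_k$, we have
\[
\rr(M(A\otimes B))=0\quad\text{and}\quad
\rr(M(A)\otimes B)=\rr\big((M(A)/A)\otimes_{\max}B\big)=\infty.
\]
\end{thmIntro}

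By Fu's theorem, $B$ is not nuclear.
This suggests:

\begin{qstIntro}
Does $\rr(A\otimes B)\leq\rr(A)+\rr(B)+1$ hold whenever $A$ is nuclear?
\end{qstIntro}

\subsection*{Methods}

We measure how far a matrix is from being approximately left invertible by its \emph{defect}, the number of rows that have to be added to make it so.
In Section~\ref{sec:large} we use the Borsuk--Ulam theorem to produce a defect of order $k^2$ from a self-adjoint tuple $(\sum_i c_i\otimes x_{ij})_j$.
Here $(c_i)$ is a quantum expander in $M_k$, and the $x_{ij}$ are generic $k\times k$ matrices.
The number of terms does not depend on $k$.

We then force real rank zero and stable rank one by freely adjoining polar decompositions, one at a time.
The main technical result is that each such step changes defects by an amount that does not depend on the size of the matrix.

\begin{thmIntro}[\ref{thm:descent}]\label{thm:D}
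Let $D$ be residually finite-dimensional, and let $D'$ be obtained by adjoining an approximate polar decomposition of one element of $D$, as in \ref{pgr:polar}.
Then every matrix $w$ over $C([-1,1]^d,D)$ satisfies
\[
\df_\eps(w;D)\leq\df_\eps(w;D')+4d+2\qquad\text{for all }\eps>0.
\]
\end{thmIntro}

It follows that the number of steps needed to remove the obstruction in size $k$ grows with $k$.
An approximation in $B\otimes B$ would remove it for all $k$ in a fixed number of steps, so none exists.

Several ingredients have precedents.
Theorem~\ref{thm:D} is in the spirit of Bergman's results on universal ring constructions \cite{Ber74}.
Its proof starts with the linearization trick (see, for example, \cite{HT05}) and a separation argument of the kind used for the S-procedure \cite{MT93} and for noncommutative Positivstellens\"atze \cite{HM04}.
Simplicity is arranged by adding finite-dimensional representations, following Goodearl \cite{Goo92} and Dadarlat \cite{Dad00}.
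Carrying a topological obstruction through an inductive limit is Villadsen's method \cite{Vil99}, and An, Gong and Liu \cite{AGL26} combined it with real rank zero by different means.
Expanding completely positive maps and topological obstructions also occur together in \cite{OAI26,BR26}.

\subsection*{Conventions}

Except in Corollary~\ref{cor:mult}, all \ca{s}, subalgebras, morphisms and representations below are unital.
We write $\otimes$ for the minimal tensor product and RFD for residually finite-dimensional.
On $M_k=M_k(\CC)$ we use the tracial state $\tau$ and the norm $\|b\|_2=\tau(b^*b)^{1/2}$.
Inner products are linear in the first variable.
Throughout, $d\geq1$ is an integer and $T=[-1,1]^d$.

\section{Preliminaries on left invertible matrices}

In this section, we introduce the defect and relate it to the real rank.

A rectangular matrix $w$ over a \ca{} is left invertible if and only if $w^*w$ is invertible.
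Equivalently, $w$ is injective in every representation: if $w^*w$ is not invertible, some state vanishes on it.
For a continuous function of $t\in T$, left invertibility can be tested at each $t$ separately.

A tuple is \emph{unimodular} if it is left invertible as a column, and we give tuples the column norm.
The real rank $\rr(A)$ is the least $n\geq0$ for which the unimodular tuples are dense among the self-adjoint $(n+1)$-tuples in $A$, and is $\infty$ if there is no such $n$.
One has $\rr(A)\leq2\sr(A)-1$ by \cite[Proposition~1.2]{BP91}.

\begin{dfn}
Let $D$ be a \ca, let $w$ be a matrix over $C(T,D)$, and let $\eps>0$.
The \emph{defect} $\df_\eps(w;D)$ is the least $r\geq0$ such that $w$, with $r$ zero rows appended, has distance less than $\eps$ from a left invertible matrix over $C(T,D)$.
\end{dfn}

The defect is at most the number of columns.
It is unchanged by permutations of rows or columns, and morphisms do not increase it.

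\begin{lma}\label{lma:basic}
\begin{enumerate}
\item If $w'$ has $l$ rows, then $\df_\eps(w;D)\leq\df_\eps(w\oplus w';D)+l$.
\item If $w$ is a matrix over $C(T,M_k(D))$, then $\df_\eps(w;M_k(D))=\lceil\df_\eps(w;D)/k\rceil$.
\end{enumerate}
\end{lma}
\begin{proof}
For (1), deleting columns preserves left invertibility, and deleting the columns of $w'$ from $w\oplus w'$ leaves $w$ with $l$ zero rows.
For (2), appending zero rows preserves left invertibility, and one row over $M_k(D)$ amounts to $k$ rows over $D$.
\end{proof}

\begin{pgr}\label{pgr:test}
Let $c=(c_i)_{i\leq g}$ and $x=(x_{ij})_{i\leq g,\,j\leq d}$ consist of self-adjoint elements of $A$ and $D$, respectively.
We define a self-adjoint $d$-tuple in $A\otimes D$, and a column over $C(T,A\otimes D)$, by
\[
a(c,x)=\Big(\sum_i c_i\otimes x_{ij}\Big)_{j\leq d},\qquad
w(c,x)(t)=\Big(\sum_i c_i\otimes x_{ij}+\iu t_j\Big)_{j\leq d}.
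\]
If $a(c,x)$ has distance less than $\eps$ from a unimodular self-adjoint tuple $b$, then $\df_\eps(w(c,x);A\otimes D)=0$.
This is because $\sum_j(b_j+\iu t_j)^*(b_j+\iu t_j)\geq\sum_jb_j^2$.
\end{pgr}

The next lemma turns approximation into an algebraic condition.
It is a variant of familiar descriptions of the distance to the invertible elements; compare \cite{Ror88}.

\begin{lma}\label{lma:support}
Let $w$ be a matrix over $C(T,D)$, and set $e_s=(1-s^{-2}w^*w)_+$.
Then $\df_\eps(w;D)=0$ if and only if $w+Ee_s$ is left invertible for some $s\in(0,\eps)$ and some matrix $E$ over $C(T,D)$.
\end{lma}
\begin{proof}
Let $w'$ be left invertible with $\|w'-w\|<s<\eps$.
The matrix $v=\max(w^*w,s^2)^{-1}w^*$ satisfies $\|v\|\leq1/s$ and $vw=1-e_s$.
Hence $S=1+(w'-w)v$ is invertible and $Sw=w'-(w'-w)e_s$.
Thus $w+S^{-1}(w'-w)e_s=S^{-1}w'$ is left invertible.

Conversely, let $w+Ee_s$ be left invertible, and let $s<s'<\eps$ and $0<\delta<1$.
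Choose a continuous $f\colon[0,\infty)\to[\delta,1]$ equal to $\delta$ on $[0,s]$ and to $1$ on $[s',\infty)$.
Then $(w+Ee_s)f(|w|)=wf(|w|)+\delta Ee_s$ is left invertible.
Its distance from $w$ is at most $s'+\delta\|E\|$, which is less than $\eps$ for small $\delta$.
\end{proof}

\begin{pgr}\label{pgr:adjoin}
We will adjoin elements to an RFD algebra $D$ as follows.
Take countably many variables and relations $\|p\|\leq r$, where $r\geq0$ and $p$ is a noncommutative $*$-polynomial with coefficients in $D$.
Assume that the relations bound the norm of each variable, and that they can be solved in some finite multiple of every finite-dimensional representation of $D$.
Give the $*$-algebra of polynomials the supremum of the seminorms coming from all solutions in all finite-dimensional representations of $D$.

The separated completion is RFD and contains $D$.
It is separable if $D$ is.
A morphism from $D$ to an RFD algebra, together with a solution of the relations in that algebra, extends to the completion.

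For example, adjoining unital $N\times N$ matrix units gives an inclusion $D\subseteq M_N(D^{(N)})$, where $D^{(N)}$ is the relative commutant of the matrix units.
If $D_1$ is RFD, then every morphism $D\to M_N(D_1)$ is the restriction of $\mathrm{id}_{M_N}\otimes\varphi$ for some morphism $\varphi\colon D^{(N)}\to D_1$.
\end{pgr}

\section{Tuples with large defect}\label{sec:large}

In this section, we show that $w(c,x)$ has large defect if $c$ is a quantum expander and $x$ is generic.

\begin{pgr}\label{pgr:exp}
Let $0<\lambda<1$.
We call a self-adjoint tuple $c=(c_1,\ldots,c_g)$ in $M_k$ a \emph{$\lambda$-expander} if the map $\Psi(b)=\sum_ic_ibc_i$ is unital and
\[
\|\Psi(b)-\tau(b)1\|_2\leq\lambda\|b\|_2\qquad(b\in M_k).
\]
Equivalently, $\Psi$ is the direct sum of the identity on $\CC1$ and an operator of norm at most $\lambda$ on its orthogonal complement.
Hence $(c_i\otimes c'_j)_{i,j}$ is a $\lambda$-expander whenever $c$ and $c'$ are.

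We use the following theorem of Hastings \cite{Has07}, in the form given by Pisier \cite{Pis14}.
For every $\lambda$ there is $n$ such that, for all large $k$, there are unitaries $u_1,\ldots,u_n\in M_k$ with $\|\frac1n\sum_iu_ibu_i^*\|_2\leq\lambda\|b\|_2$ whenever $\tau(b)=0$.
The real and imaginary parts of the $n^{-1/2}u_i$ then form a $\lambda$-expander, since for them $\Psi(b)=\frac1{2n}\sum_i(u_ibu_i^*+u_i^*bu_i)$.
Thus $\lambda$-expanders of a fixed length $g=g(\lambda)$ exist in $M_k$ for all large $k$.
\end{pgr}

\begin{prp}\label{prp:large}
Set $\lambda=1/(20\sqrt d)$ and $\eps=\lambda/8$.
Let $k$ be even, and let $c=(c_1,\ldots,c_g)$ be a $\lambda$-expander in $M_k$.
Let $X$ be the space of $g\times d$ arrays of self-adjoint contractions in $M_k$, and let $x_{ij}\in M_k(C(X))$ be the coordinate functions.
Then
\[
\df_\eps\big(w(c,x);C(X)\big)>k^2/8.
\]
\end{prp}
\begin{proof}
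Identify $\CC^k\otimes\CC^k$ with $(M_k,\|\cdot\|_2)$.
The value of $w(c,x)$ at $(t,x)\in T\times X$ is then the operator $w(t,x)\colon M_k\to M_k^d$ with components
\[
w_j(t,x)\xi=\sum_ic_i\xi x_{ij}^{\mathsf T}+\iu t_j\xi.
\]
Let $E(t,x)\colon M_k\to M_k^d$ and $F(t,x)\colon M_k\to\CC^r$ be continuous families of operators with $\|E\|<\eps$ and $r\leq k^2/8$.
We must find $(t,x)$ at which $w+E$ and $F$ have a common nonzero kernel vector.

For $0\leq s\leq k$, the matrices of rank at most $s$ form an algebraic cone of codimension $(k-s)^2$.
So there is a complex subspace $W_s\subseteq M_k$ of dimension $(k-s)^2$ that meets this cone only in $0$.
Set $W=W_{k/2}$, and let $\Lambda\colon M_k\to M_k/W_{s_0}$ be the quotient map for $s_0=\lfloor20\lambda^2k\rfloor$.
Then $\dim W=k^2/4$, and the range of $\Lambda$ has dimension at most $2s_0k\leq k^2/(10d)$.

Let $\theta>0$ be the minimum of the $(k/2)$-th largest singular value over the unit sphere of $W$.
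Given a unit vector $\zeta\in W$ and $\eta=(\eta_j)_j\in M_k^d$ with $\|\eta\|_2\leq\lambda$, define
\begin{gather*}
\xi=\zeta\max(|\zeta|,\theta)^{-1},\qquad Q=\big(\tfrac14-\Psi(\xi\xi^*)\big)_+,\qquad t_j=-\im\tau(\xi\eta_j^*),\\
h_{ij}=\xi^*c_i\eta_j+\eta_j^*c_i\xi,\qquad x_{ij}=\phi(h_{ij})^{\mathsf T},
\end{gather*}
where $\phi$ is the nearest point map $\mathbb R\to[-1,1]$.
Then $(t,x)\in T\times X$, $\|\xi\|\leq1$ and $\tau(\xi\xi^*)\geq\frac12$.
Define further
\[
L_j=\sum_ic_i\xi h_{ij}+\iu t_j\xi+Q\eta_j,\qquad R_j=L_j-w_j(t,x)\xi.
\]
All these quantities depend continuously on $(\zeta,\eta)$.
Under $(\zeta,\eta)\mapsto(-\zeta,-\eta)$, the quantities $t,x,Q$ are even and $\xi,L_j,R_j$ are odd.

\smallskip
\textbf{Claim 1:} \emph{$R_j$ has rank at most $s_0$. Hence $\Lambda R_j=0$ implies $R_j=0$.}
We have $R_j=Q\eta_j+\sum_ic_i\xi(h_{ij}-\phi(h_{ij}))$.
Since $\|\Psi(\xi\xi^*)-\tau(\xi\xi^*)1\|_2\leq\lambda$, at most $16\lambda^2k$ eigenvalues of $\Psi(\xi\xi^*)$ are below $\frac14$.
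This bounds the rank of $Q$.
The rank of $h_{ij}-\phi(h_{ij})$ is at most $k\|h_{ij}\|_2^2$, and $\sum_i\|h_{ij}\|_2^2\leq4\sum_i\|c_i\eta_j\|_2^2\leq4\lambda^2$.
The claim follows.

\smallskip
\textbf{Claim 2:} \emph{$\re\langle L_j,\eta_j\rangle\geq\frac18\|\eta_j\|_2^2$.}
Inserting the definitions gives
\[
L_j=\big(\Psi(\xi\xi^*)+Q\big)\eta_j+\big(\re\tau(\xi\eta_j^*)\big)\xi+\big(\Psi(\xi\eta_j^*)-\tau(\xi\eta_j^*)1\big)\xi.
\]
The three terms contribute at least $\frac14\|\eta_j\|_2^2$, $0$ and $-\lambda\|\eta_j\|_2^2$, which proves the claim.

\smallskip
Consider the odd maps
\[
f(\zeta,\eta)=(L_j)_j+E(t,x)\xi\in M_k^d,\qquad
f'(\zeta,\eta)=\big((\Lambda R_j)_j,\,F(t,x)\xi\big).
\]
The target of $f'$ has dimension at most $k^2/10+k^2/8<\dim W$.
For $\|\eta\|_2=\lambda$, Claim~2 gives $\re\langle f(\zeta,\eta),\eta\rangle>\lambda^2/8-\eps\lambda=0$.

Let $\Sigma$ be the boundary of the product of the unit ball of $W$ and the ball of radius $\lambda$ in $M_k^d$.
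Extend $(f,f')$ to a continuous odd map on $\Sigma$ by
\[
(s\zeta,\eta)\mapsto\big(sf(\zeta,\eta)+(1-s)\eta,\ sf'(\zeta,\eta)\big)\qquad(0\leq s\leq1,\ \|\eta\|_2=\lambda).
\]
By the Borsuk--Ulam theorem, the extension has a zero.
It has none with $\|\eta\|_2=\lambda$, so $f$ and $f'$ have a common zero.
At that point $F(t,x)\xi=0$, and all $R_j$ vanish by Claim~1.
Therefore $(w+E)(t,x)\xi=f(\zeta,\eta)=0$, while $\xi\neq0$.
\end{proof}

\section{Adjoining a polar decomposition}

In this section, we prove Theorem~\ref{thm:D}.

\begin{pgr}\label{pgr:polar}
Let $D$ be RFD, let $y\in D$, and let $\kappa>0$.
We distinguish case~(S), in which $y$ is self-adjoint, from case~(U), in which it is not.
Let $D[y,\kappa]$ be obtained as in \ref{pgr:adjoin} by adjoining a unitary $u$ with
\[
\|y-u|y|\,\|\leq\kappa,
\]
where we also require $u=u^*$ in case~(S).
These relations can be solved in every finite-dimensional representation of $D$.

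In $D[y,\kappa]$, the element $y$ is within $2\kappa$ of the invertible element $u(|y|+\kappa)$.
In case~(S), it is also within $2\kappa$ of the self-adjoint element $y'=\frac12(u|y|+|y|u)+\kappa u$, which is invertible since $uy'\geq\kappa$.
\end{pgr}

The first lemma gives quadratic conditions under which given vectors $a_i$ can be moved close to given vectors $b_i$ by such a unitary.
Limits are taken along a fixed free ultrafilter on $\mathbb N$.

\begin{lma}\label{lma:extend}
For $\nu\in\mathbb N$, let $y_\nu$ be an operator on a finite-dimensional Hilbert space $H_\nu$, and let $a^\nu,b^\nu\in H_\nu^m$, all bounded in $\nu$.
Assume that $|y_\nu|a_i^\nu-y_\nu^*b_i^\nu\to0$ for all $i$, and that one of the following holds for all $i,j$:
\begin{itemize}
\item[(S)] $y_\nu=y_\nu^*$ and $\langle a^\nu_j+b^\nu_j,a^\nu_i-b^\nu_i\rangle\to0$;
\item[(U)] $\langle a^\nu_j,a^\nu_i\rangle-\langle b^\nu_j,b^\nu_i\rangle\to0$.
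\end{itemize}
Then there are unitaries $U_\nu$ on $H_\nu$, self-adjoint in case~\textup{(S)}, with $\|y_\nu-U_\nu|y_\nu|\,\|\to0$ and $U_\nu a_i^\nu-b_i^\nu\to0$ for all $i$.
\end{lma}
\begin{proof}
Write $y_\nu=V_\nu|y_\nu|$ with $V_\nu$ unitary.
In case~(S), take $V_\nu$ to be a self-adjoint function of $y_\nu$.
Let $y,V,a_i,b_i$ be the induced objects on the Hilbert space ultraproduct, and let $P$ be the projection onto $\ker|y|$.
Since $|y|(a_i-V^*b_i)=0$, we have $P^\perp a_i=P^\perp V^*b_i$.

We first find a finite-dimensional subspace $K\subseteq\ker|y|$ containing the $Pa_i$, and a unitary $W$ on $K$ with $WPa_i=PV^*b_i$.
In case~(U), the tuples $(Pa_i)$ and $(PV^*b_i)$ have the same Gram matrix, so their joint span will do.
In case~(S), $V$ commutes with $P$, and $P^\perp(a_i\pm b_i)=(1\pm V)P^\perp a_i$.
Hence $P^\perp(a_j+b_j)\perp P^\perp(a_i-b_i)$, and therefore also $P(a_j+b_j)\perp P(a_i-b_i)$.
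Let $K$ be the smallest $V$-invariant subspace containing all $Pa_i$ and $Pb_i$.
There is a self-adjoint unitary $U$ on $K$ with $UPa_i=Pb_i$, and we take $W=VU$.

Extend $W$ by the identity on $K^\perp$, so that $VWa_i=b_i$.
Choose an orthonormal basis of $K$, consisting of eigenvectors of $V$ in case~(S).
By the Gram--Schmidt process, it is represented by orthonormal families in $H_\nu$ for a set of $\nu$ in the ultrafilter.
In case~(S), we first apply $\frac12(1\pm V_\nu)$, so that these families consist of eigenvectors of $V_\nu$ with the same eigenvalues.

Let $W_\nu$ act by the matrix of $W$ on the span $K_\nu$ of this family, and as the identity on $K_\nu^\perp$.
Since $|y|K=0$, we have $\|(1-W_\nu)|y_\nu|\,\|\to0$.
Thus $U_\nu=V_\nu W_\nu$ satisfies both limit conditions.
In case~(S) it is self-adjoint, because it acts by the matrix of $U$ on $K_\nu$ and as $V_\nu$ on $K_\nu^\perp$.
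\end{proof}

The second lemma is Gaussian elimination with parameters.
Its point is that the number of exceptional indices does not depend on $m$.

\begin{lma}\label{lma:gauss}
Let $\mathcal H$ be $M_m$ or its self-adjoint part $(M_m)_{\mathrm{sa}}$.
Every continuous map $T\to\mathcal H$ is a uniform limit of maps $G\colon T\to\mathcal H$ for which there are continuous $R,S,\Delta\colon T\to M_m$ and $\chi_1,\ldots,\chi_m\colon T\to[0,1]$ such that, at every $t\in T$:
\begin{enumerate}
\item $G=S^*\Delta R$, where $R$ and $S$ are lower triangular with diagonal entries $1$, and $R=S$ if $\mathcal H=(M_m)_{\mathrm{sa}}$;
\item at most $2d$ of the $\chi_i$ are nonzero;
\item the submatrix of $\Delta$ on the indices $i$ with $\chi_i=0$ is diagonal and invertible.
\end{enumerate}
\end{lma}
\begin{proof}
For $G\in M_m$, let $G_{[i]}$ be the submatrix on the indices $i,\ldots,m$.
Set $\mu_i=\det G_{[i]}$ and $\mu_{m+1}=1$.

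Consider the $m$-dimensional space of matrices $(\gamma_{2m+1-i-j})_{i,j}$ with $\gamma_r=0$ for $r>m$.
If $\gamma_1=\dots=\gamma_{r-1}=0$, then $\mu_{m+1-r}=\pm\gamma_r^r$.
So this space meets the cone $\{\mu_1=\dots=\mu_m=0\}$ only in $0$.
Each homogeneous equation lowers the dimension of a complex algebraic cone by at most one.
It follows that, for every $I\subseteq\{1,\ldots,m\}$, the cone $V_I=\{\mu_i=0\text{ for }i\in I\}$ has complex codimension at least $|I|$.
Hence $V_I\cap\mathcal H$ has real codimension at least $|I|$ in $\mathcal H$; here we use that $(M_m)_{\mathrm{sa}}$ is a real form of $M_m$.

Approximate the given map by a polynomial map $G\colon T\to\mathcal H$.
For $|I|=d+1$, the difference set $(V_I\cap\mathcal H)-G(T)$ is semialgebraic of positive codimension.
After adding a small constant to $G$, we may therefore assume that at most $d$ of the $\mu_i$ vanish at any $t$.
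By compactness, there is $\delta>0$ such that $|\mu_i\mu_{i+1}|<2\delta$ for at most $2d$ indices at any $t$.
Choose $\chi_i$ equal to $1$ where $|\mu_i\mu_{i+1}|\leq\delta$ and to $0$ where $|\mu_i\mu_{i+1}|\geq2\delta$.

Let $f_i\in\CC^m$ have coordinates $0$ before position $i$, coordinate $1$ at position $i$, and remaining coordinates
\[
-(1-\chi_i)\,G_{[i+1]}^{-1}\,(G_{ji})_{j>i},
\]
read as zero where $\chi_i=1$.
This is continuous in $t$.
Where $\chi_i=0$, we have $(Gf_i)_j=0$ for $j>i$, and $(Gf_i)_i=\mu_i/\mu_{i+1}\neq0$.
Define $f_i'$ in the same way from $G^*$.
Let $R^{-1}$ and $S^{-1}$ be the matrices with columns $f_i$ and $f_i'$, and set $\Delta_{ji}=\langle Gf_i,f_j'\rangle=\langle f_i,G^*f_j'\rangle$.
Then (1)--(3) hold.
\end{proof}

\begin{thm}\label{thm:descent}
Let $D$ be RFD, let $y\in D$ and $\kappa,\eps>0$, and set $D'=D[y,\kappa]$.
Then every matrix $w$ over $C(T,D)$ satisfies
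\[
\df_\eps(w;D)\leq\df_\eps(w;D')+4d+2.
\]
\end{thm}
\begin{proof}
After appending zero rows to $w$, we may assume that $\df_\eps(w;D')=0$.
Let $k$ be the number of columns of $w$.
By Lemma~\ref{lma:support}, some $w+Ee$ is left invertible over $C(T,D')$, where $e=e_s$ with $s<\eps$.
Note that $e$ has entries in $C(T,D)$.
Left invertibility is an open condition, so we may assume that the entries of $E$ are polynomials in $u^{\pm1}$ with coefficients in $C(T,D)$.
We suppress representations and evaluation at $t$ in the notation.

\smallskip
\textbf{Step 1: Linearization.}
Expand the entries of $E$ into monomials.
For each occurrence of $u^{\pm1}$, introduce a variable $v_i$ for its input and a variable $z_i$ for its output, numbering from right to left within each monomial.
This gives signs $\sigma_1,\ldots,\sigma_m$, all equal to $1$ in case~(S), and matrices $E_0,\alpha,\beta,\gamma$ over $C(T,D)$, with $\gamma$ strictly lower triangular, that have the following property.
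If $D'$ acts on $H$, if $\xi\in H^k$, and if $v,z\in H^m$ are the unique solution of
\begin{equation}\label{eq:system}
v=\alpha e\xi+\gamma z,\qquad z_i=u^{\sigma_i}v_i,
\end{equation}
then $(w+Ee)\xi=(w+E_0e)\xi+\beta z$.

A \emph{configuration} at $t\in T$ consists of a representation of $D$ on a Hilbert space $H$ and arbitrary vectors $\xi\in H^k$ and $z\in H^m$.
For a configuration, set $v=\alpha e\xi+\gamma z$.
Let $(a_i,b_i)=(v_i,z_i)$ if $\sigma_i=1$, and $(a_i,b_i)=(z_i,v_i)$ if $\sigma_i=-1$.
The second equation in \eqref{eq:system} then corresponds to $ua_i=b_i$.
Define
\[
\err=\|(w+E_0e)\xi+\beta z\|^2+\sum_i\|\,|y|a_i-y^*b_i\|^2.
\]
Define also a real vector space $\mathcal H$ and a matrix $\Gamma\in\mathcal H$ by
\begin{align*}
\mathcal H&=M_m,&\Gamma_{ij}&=\langle a_j+b_j,a_i-b_i\rangle&&\text{in case (S)},\\
\mathcal H&=(M_m)_{\mathrm{sa}},&\Gamma_{ij}&=\langle a_j,a_i\rangle-\langle b_j,b_i\rangle&&\text{in case (U)}.
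\end{align*}
For $G\in\mathcal H$, let $q_G=\re\sum_{i,j}G_{ij}\Gamma_{ij}$.
Thus $q_G=\re\langle G(a+b),a-b\rangle$ in case~(S), and $q_G=\langle Ga,a\rangle-\langle Gb,b\rangle$ in case~(U).

\smallskip
\textbf{Step 2: Separation.}
\emph{There are $L\geq0$ and a map $G\colon T\to\mathcal H$ as in Lemma~\ref{lma:gauss} such that every configuration at every $t$ satisfies}
\begin{equation}\label{eq:separate}
q_{G(t)}+L\cdot\err\geq\|\xi\|^2+\|z\|^2.
\end{equation}

Fix $t$.
Consider the set of pairs $(\Gamma,\err)$ arising from finite-dimensional configurations at $t$ with $\|\xi\|^2+\|z\|^2=1$.
It is bounded, and it is convex because we can take direct sums.
We claim that its closure does not contain $0$.

Otherwise, take a sequence of such configurations with $(\Gamma,\err)\to0$, and let $U_\nu$ be given by Lemma~\ref{lma:extend}.
For a set of $\nu$ in the ultrafilter, $u\mapsto U_\nu$ extends the representation to $D'$.
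Let $\tilde z^\nu$ solve \eqref{eq:system} for $\xi^\nu$ and $U_\nu$.
Since $z_i^\nu-U_\nu^{\sigma_i}v_i^\nu\to0$, induction on $i$ gives $\tilde z^\nu-z^\nu\to0$.
Hence $(w+Ee)\xi^\nu\to0$, and left invertibility gives $\xi^\nu\to0$.
Then $\tilde z^\nu\to0$ and $z^\nu\to0$, contradicting the normalization.

By separation of convex sets, there are $G_t\in\mathcal H$ and $L_t\in\mathbb R$ with
\[
q_{G_t}+L_t\cdot\err\geq3(\|\xi\|^2+\|z\|^2)
\]
for all finite-dimensional configurations at $t$.
We may increase $L_t$ and assume $L_t\geq0$.
The inequality says that a certain self-adjoint matrix over $D$ is positive in all finite-dimensional representations.
As $D$ is RFD, it holds for all configurations at $t$.
By norm continuity, it holds on a neighborhood of $t$ with $2$ in place of $3$.
Now combine finitely many $G_t$ by a partition of unity, let $L$ be the largest of the corresponding $L_t$, and perturb by Lemma~\ref{lma:gauss}.
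This gives \eqref{eq:separate}.

\smallskip
\textbf{Step 3: Eliminating $u$.}
\emph{There is a constant $C$ such that for every $\omega>0$ there are matrices $Z$ and $F$ over $C(T,D)$, where $F$ has at most $4d+2$ rows, for which every configuration with $z=Ze\xi$ and $Fe\xi=0$ satisfies}
\begin{equation}\label{eq:simulate}
q_{G(t)}=0\quad\text{and}\quad\|\,|y|a_i-y^*b_i\|\leq C\omega\|\xi\|\text{ for all }i.
\end{equation}

Let $R,S,\Delta,\chi_i$ be as in Lemma~\ref{lma:gauss}.
Call $i$ \emph{regular} at $t$ if $\chi_i(t)=0$, and \emph{exceptional} otherwise.
For vectors $\zeta_1,\ldots,\zeta_m$, the $2d$ equations
\begin{equation}\label{eq:vandermonde}
\sum_{i=1}^m i^\ell\chi_i(t)\zeta_i=0\qquad(\ell=0,\ldots,2d-1)
\end{equation}
force $\zeta_i=0$ for all exceptional $i$, by the invertibility of Vandermonde matrices.

We define $z_1,\ldots,z_m$ recursively.
Every vector in the recursion is obtained by applying a row over $C(T,D)$ to $e\xi$, and the rows for the $z_i$ form $Z$.
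The parameter $\omega$ enters only through contractions, so the norms of all these rows are bounded independently of $\omega$.
We specify $F$ by listing the equations that make up $Fe\xi=0$.

\smallskip
\emph{Case} (S).
Choose pairwise disjoint closed intervals $I_1,\ldots,I_m\subseteq(-\omega,\omega)$ of positive length.
Let $f_i\colon\mathbb R\to[0,1]$ be continuous, equal to $0$ to the left of $I_i$ and to $1$ to the right of $I_i$.
Set $g_i=f_i(1-f_i)$.
Write
\[
p=R(a+b),\qquad n=S(a-b),\qquad\zeta_i=p_i+n_i.
\]
Both $\zeta_i$ and $p_i-z_i$ depend only on $e\xi$ and $z_1,\ldots,z_{i-1}$.
We can therefore define $z_i$ by requiring
\[
p_i=f_i(y)\zeta_i,\quad\text{so that}\quad n_i=(1-f_i(y))\zeta_i.
\]
We impose the equations \eqref{eq:vandermonde} and the equation $\sum_ig_i(y)\zeta_i=0$.

The terms in the last sum are mutually orthogonal, so each of them vanishes.
Thus $\langle p_i,n_i\rangle=0$ for all $i$.
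Moreover $p_i=n_i=0$ for exceptional $i$.
By Lemma~\ref{lma:gauss}(3), $q_G=\re\langle\Delta p,n\rangle=0$.
The estimate in \eqref{eq:simulate} follows from
\[
|y|a-yb=y_-(a+b)+y_+(a-b)=R^{-1}y_-p+S^{-1}y_+n,
\]
since $\|y_-f_i(y)\|\leq\omega$ and $\|y_+(1-f_i(y))\|\leq\omega$.

\smallskip
\emph{Case} (U).
Let $h=y\max(|y|,\omega)^{-1}$, and consider its Halmos dilation
\[
V=\begin{pmatrix}h&-(1-hh^*)^{1/2}\\(1-h^*h)^{1/2}&h^*\end{pmatrix}\in M_2(D).
\]
By functional calculus, each of the elements
\begin{equation}\label{eq:small}
|y|-y^*h,\qquad y^*(1-hh^*)^{1/2},\qquad|y|h^*-y^*,\qquad|y|(1-h^*h)^{1/2}
\end{equation}
has norm at most $\omega$.
Scaling $h$ to $0$ connects the unitary $V$ to a scalar unitary, and hence to $1$.
So there is a continuous path of unitaries $\mathcal V(\theta)\in M_3(D)$, for $\theta\in[-1,1]$, with $\mathcal V(0)=1$ and the following properties.
For $\theta\geq0$ it acts only on coordinates $1,2$, and for $\theta\leq0$ only on coordinates $1,3$.
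For $\theta=\pm1$ it acts on those two coordinates as $V$.

Here $R=S$, and $\Delta$ is self-adjoint.
The functions $\delta_i=|\Delta_{ii}|+\chi_i$ are strictly positive.
Set
\[
\hat a_i=\delta_i^{1/2}(Ra)_i,\qquad\hat b_i=\delta_i^{1/2}(Rb)_i,\qquad\theta_i=\sigma_i\Delta_{ii}/\delta_i\in[-1,1].
\]
Let $(\hat v_i,\hat z_i)$ be $(\hat a_i,\hat b_i)$ if $\sigma_i=1$, and $(\hat b_i,\hat a_i)$ if $\sigma_i=-1$.
Both $\hat v_i$ and $\hat z_i-\delta_i^{1/2}z_i$ depend only on $e\xi$ and $z_1,\ldots,z_{i-1}$.
Starting from $\rho_0^+=\rho_0^-=0$, we can therefore define $z_i$ and auxiliary vectors $\rho_i^\pm$ by
\[
(\hat z_i,\rho_i^+,\rho_i^-)=\mathcal V(\theta_i)^{\sigma_i}(\hat v_i,\rho_{i-1}^+,\rho_{i-1}^-).
\]
We impose \eqref{eq:vandermonde} for $(\hat a_i)$ and for $(\hat b_i)$, together with $\rho_m^+=\rho_m^-=0$.
These are $4d+2$ equations.

Let $J_i=\|\rho_i^+\|^2-\|\rho_i^-\|^2$.
If $i$ is exceptional, then $\hat v_i=\hat z_i=0$, so the $i$-th step preserves the norm of each auxiliary vector, and $J_i=J_{i-1}$.
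If $i$ is regular, then $\theta_i=\pm1$ and
\[
J_i-J_{i-1}=\theta_i\big(\|\hat v_i\|^2-\|\hat z_i\|^2\big)=\Delta_{ii}\big(\|(Ra)_i\|^2-\|(Rb)_i\|^2\big).
\]
Summing and using Lemma~\ref{lma:gauss}(3), we get $q_G=J_m-J_0=0$.

For regular $i$, and with $\rho$ one of $\rho_{i-1}^\pm$, we have
\[
\hat b_i=h\hat a_i-(1-hh^*)^{1/2}\rho\quad\text{or}\quad\hat a_i=h^*\hat b_i+(1-h^*h)^{1/2}\rho,
\]
according as $\sigma_i=1$ or $\sigma_i=-1$.
By \eqref{eq:small}, $\|\,|y|\hat a_i-y^*\hat b_i\|\leq\omega(\|\hat v_i\|+\|\rho\|)$.
For exceptional $i$ the left side is zero.
Undoing the scalar change of coordinates gives the estimate in \eqref{eq:simulate}.

\smallskip
\textbf{Step 4: Conclusion.}
Choose $\omega$ with $LmC^2\omega^2<1$, and consider the matrix
\[
\begin{pmatrix}w\\0\end{pmatrix}+\begin{pmatrix}E_0+\beta Z\\F\end{pmatrix}e
\]
over $C(T,D)$.
Suppose that it annihilates $\xi$ at some $t$ and in some representation.
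For $z=Ze\xi$, \eqref{eq:separate} and \eqref{eq:simulate} give $\|\xi\|^2\leq LmC^2\omega^2\|\xi\|^2$, so $\xi=0$.
Thus the matrix is left invertible.
Appending zero rows to $w$ does not change $e$, so Lemma~\ref{lma:support} gives $\df_\eps(w;D)\leq4d+2$.
\end{proof}

\section{A simple C*-algebra with real rank zero and stable rank one}

In this section, we construct the algebra $B$ and estimate how defects change along the construction.

\begin{pgr}\label{pgr:construction}
Starting from $B_1=\CC$, we define separable RFD algebras $B_n\subseteq B_n'\subseteq B_n''\subseteq B_{n+1}$.
Given $B_n$ and an element $y_n\in B_n$, we proceed as follows, using \ref{pgr:adjoin} and \ref{pgr:polar}.
\begin{enumerate}
\item Obtain $B_n'$ by adjoining a sequence of self-adjoint contractions to $B_n$, with no further relations.
\item Set $B_n''=B_n'[y_n,1/n]$.
\item Choose a representation $\pi_n\colon B_n''\to M_{r_n}$ with $\|\pi_n(y_n)\|\geq\frac12\|y_n\|$, and set
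\[
N_n=2^nr_n,\qquad B_{n+1}=M_{N_n+r_n}\big((B_n'')^{(N_n)}\big).
\]
Embed $B_n''$ in $B_{n+1}$ by $b\mapsto b\oplus\pi_n(b)$, where the first block lies in $M_{N_n}((B_n'')^{(N_n)})$ and the second is scalar.
\end{enumerate}
As each $B_n$ is constructed, fix a countable dense subset whose self-adjoint elements are dense in the self-adjoint part.
By the usual bookkeeping, we arrange that every element of each of these subsets equals $y_n$ for infinitely many $n$.
Let $B$ be the inductive limit.
\end{pgr}

\begin{prp}\label{prp:B}
The algebra $B$ is simple, separable and unital, with $\rr(B)=0$ and $\sr(B)=1$.
\end{prp}
\begin{proof}
By \ref{pgr:polar}, $y_n$ is within $2/n$ of an invertible element, which can be chosen self-adjoint if $y_n$ is.
This gives both ranks.

Let $I$ be a proper closed ideal of $B$.
The quotient map is isometric on the unital copy of $M_{N_n+r_n}$ in $B_{n+1}$.
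Compressing $y_n$ to the second block gives $\|y_n+I\|\geq\|\pi_n(y_n)\|\geq\frac12\|y_n\|$.
Since the $y_n$ are dense, $I=0$.
\end{proof}

\begin{lma}\label{lma:transport}
Let $n\leq j$, let $k$ be a multiple of $N_n\cdots N_j$, and set $\tilde k=k\prod_{i=n}^j(1+2^{-i})$.
\begin{enumerate}
\item Let $D$ be RFD and let $\psi\colon B_n'\to M_k(D)$ be a morphism.
Then there are an RFD algebra $\tilde D$ and a morphism $\tilde\psi\colon B_{j+1}\to M_{\tilde k}(\tilde D)$ such that
\[
\df_\eps(\psi(w);D)\leq\df_\eps(\tilde\psi(w);\tilde D)+l(\tilde k-k)+(4d+3)j\tilde k
\]
for every $\eps>0$ and every matrix $w$ with $l$ rows over $C(T,B_n')$.
\item Every $k$-dimensional representation of $B_n'$ is a direct summand of the restriction of a $\tilde k$-dimensional representation of $B_{j+1}$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
The algebra $M_k(D)[\psi(y_n),1/n]$ contains $M_k(D)$, so it has the form $M_k(D_1)$ for an RFD algebra $D_1\supseteq D$.
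By \ref{pgr:adjoin}, $\psi$ extends to $\psi_1\colon B_n''\to M_k(D_1)$.
Theorem~\ref{thm:descent}, applied to $M_k(D)$, and Lemma~\ref{lma:basic}(2) give
\begin{align*}
\df_\eps(\psi(w);D)&\leq k\big(\df_\eps(\psi_1(w);M_k(D_1))+4d+2\big)\\
&\leq\df_\eps(\psi_1(w);D_1)+(4d+3)k.
\end{align*}

Again by \ref{pgr:adjoin}, $\psi_1$ is induced by a morphism $(B_n'')^{(N_n)}\to M_{k/N_n}(D_1)$.
Its amplification is a morphism $\psi_2\colon B_{n+1}\to M_{k_1}(D_1)$, where
\[
k_1=(N_n+r_n)k/N_n=(1+2^{-n})k.
\]
On $B_n''$, it is the direct sum of $\psi_1$ and a morphism into $M_{k_1-k}(D_1)$.
By Lemma~\ref{lma:basic}(1),
\[
\df_\eps(\psi_1(w);D_1)\leq\df_\eps(\psi_2(w);D_1)+l(k_1-k).
\]

If $n<j$, extend $\psi_2$ to $B_{n+1}'$ by sending the new contractions to $0$.
Since $k_1$ is a multiple of $N_{n+1}\cdots N_j$, we can repeat the argument.
There are at most $j$ rounds, and adding the estimates proves (1).

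(2)
Proceed in the same way with $D=D_1=\CC$.
At each round, extend from $B_i'$ to $B_i''$ by taking a polar decomposition in the matrix algebra.
\end{proof}

\section{Real rank of some tensor products}

In this section, we prove that $A\otimes B$ has infinite real rank for a class of algebras $A$ that includes $\prod_kM_k$ and all tensor powers of $B$.

\begin{dfn}\label{dfn:enough}
A \ca{} $A$ \emph{has enough expanders} if there is an increasing sequence of subalgebras $A_j$ with dense union and with the following property.
For all $\lambda,\delta\in(0,1)$, some $A_{j_0}$ contains a finite self-adjoint tuple $c$ such that, for all $j\geq j_0$ and $N\geq1$, there is a finite-dimensional representation $\rho$ of $A_j$ with
\[
\rho(c)=c'\oplus c''.
\]
Here $c'$ is a $\lambda$-expander in $M_k$ for some multiple $k$ of $N$, and $c''$ has matrix size at most $\delta k$ (possibly zero).
\end{dfn}

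\begin{lma}\label{lma:enough}
The algebras $\prod_kM_k$ and $B$ have enough expanders.
If two \ca{s} have enough expanders, then so does their minimal tensor product.
\end{lma}
\begin{proof}
For $A=\prod_kM_k$, take $A_j=A$.
By \ref{pgr:exp}, there is a tuple $c$ whose $k$-th coordinate is a $\lambda$-expander for all large $k$.

For $B$, use the subalgebras $B_j$, and choose $n$ with $\prod_{i\geq n}(1+2^{-i})\leq1+\delta$.
Let $c$ consist of $g(\lambda)$ of the contractions adjoined in $B_n'$.
For all large and sufficiently divisible $k$, there is a $k$-dimensional representation of $B_n$.
It extends to a representation of $B_n'$ that sends $c$ to a $\lambda$-expander.
Now apply Lemma~\ref{lma:transport}(2).

For a tensor product, use the tensor products of the given subalgebras, tuples and representations.
These subalgebras embed by injectivity of the minimal tensor product.
The product of the two main blocks is a $\lambda$-expander by \ref{pgr:exp}.
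The rest has relative size at most $(1+\delta)^2-1$, which can be made arbitrarily small.
\end{proof}

\begin{thm}\label{thm:main}
If $A$ has enough expanders, then $\rr(A\otimes B)=\sr(A\otimes B)=\infty$.
\end{thm}
\begin{proof}
Fix $d\geq1$, take $\lambda$ and $\eps$ from Proposition~\ref{prp:large}, and set $\delta=1/(48d)$.
Let $A_j$, $j_0$ and $c=(c_1,\ldots,c_g)$ be as in Definition~\ref{dfn:enough}.
Choose $n$ with $\prod_{i\geq n}(1+2^{-i})\leq1+\delta$.
Let $x$ be a $g\times d$ array of distinct members of the sequence of contractions adjoined in $B_n'$.
We show that $a(c,x)$ has distance at least $\eps$ from every unimodular self-adjoint $d$-tuple in $A\otimes B$.

Suppose not.
Since unimodularity is an open condition, there is then a unimodular self-adjoint tuple at distance less than $\eps$ in $A_j\otimes B_{j+1}$ for some $j\geq n,j_0$.
By \ref{pgr:test},
\begin{equation}\label{eq:zero}
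\df_\eps\big(w(c,x);A_j\otimes B_{j+1}\big)=0.
\end{equation}

Choose a representation $\rho$ of $A_j$ with $\rho(c)=c'\oplus c''$ as in Definition~\ref{dfn:enough}.
We can arrange that the size $k$ of $c'$ is even, is at least $32(4d+3)j$, and is a multiple both of $N_n\cdots N_j$ and of the dimension of some finite-dimensional representation of $B_n$.

Let $X$ be as in Proposition~\ref{prp:large}.
Define $\psi\colon B_n'\to M_k(C(X))$ to be a constant representation on $B_n$, to send $x$ to the coordinate functions, and to send the other adjoined contractions to $0$.
Regard $w'=w(c',x)$ as a matrix with $dk$ rows over $C(T,B_n')$.
Then $\df_\eps(\psi(w');C(X))>k^2/8$ by Proposition~\ref{prp:large}.

Let $\tilde\psi\colon B_{j+1}\to M_{\tilde k}(\tilde D)$ be given by Lemma~\ref{lma:transport}(1), and note that $\tilde k\leq(1+\delta)k\leq2k$.
Up to a permutation of rows, $\rho\otimes\tilde\psi$ maps $w(c,x)$ to $\tilde\psi(w')\oplus\tilde\psi(w(c'',x))$.
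This matrix has defect zero by \eqref{eq:zero}, and its second summand has at most $d\delta k\tilde k$ rows over $C(T,\tilde D)$.
Lemma~\ref{lma:basic}(1) gives $\df_\eps(\tilde\psi(w');\tilde D)\leq d\delta k\tilde k$.
Therefore
\[
\frac{k^2}8<d\delta k\tilde k+dk(\tilde k-k)+(4d+3)j\tilde k
\leq3d\delta k^2+2(4d+3)jk\leq\frac{k^2}{16}+\frac{k^2}{16},
\]
a contradiction.

As $d$ was arbitrary, $\rr(A\otimes B)=\infty$.
The inequality $\rr\leq2\sr-1$ then gives $\sr(A\otimes B)=\infty$.
\end{proof}

\begin{cor}\label{cor:powers}
For every $n\geq2$, the algebra $B^{\otimes n}$ is simple and quasidiagonal, and has infinite real rank and infinite stable rank.
\end{cor}
\begin{proof}
By Lemma~\ref{lma:enough}, Theorem~\ref{thm:main} applies to $A=B^{\otimes(n-1)}$.
Minimal tensor products of simple \ca{s} are simple by Takesaki's theorem.
The algebra $B^{\otimes n}$ is the closure of the increasing union of the RFD subalgebras $B_j^{\otimes n}$, so it is quasidiagonal and hence stably finite; see \cite[Chapter~7]{BO08}.
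\end{proof}

\begin{cor}\label{cor:mult}
Let $A=\bigoplus_kM_k$.
Then $M(A\otimes B)$ has real rank zero, while $M(A)\otimes B$ and $(M(A)/A)\otimes_{\max}B$ have infinite real rank.
\end{cor}
\begin{proof}
Each $M_k(B)$ has real rank zero, so its self-adjoint elements of finite spectrum are dense in its self-adjoint part \cite{BP91}.
Hence, for $\delta>0$, every self-adjoint element is within $2\delta$ of one whose spectrum avoids $(-\delta,\delta)$.
This is uniform in $k$, so $M(A\otimes B)=\prod_kM_k(B)$ has real rank zero.

Since $M(A)=\prod_kM_k$, Lemma~\ref{lma:enough} and Theorem~\ref{thm:main} give $\rr(M(A)\otimes B)=\infty$.
This algebra is a quotient of the middle term of the exact sequence
\[
0\to A\otimes B\to M(A)\otimes_{\max}B\to(M(A)/A)\otimes_{\max}B\to0,
\]
so the middle term has infinite real rank.
The ideal has real rank zero.
By the inequality $\rr(E)\leq\rr(I)+\rr(E/I)+1$ of \cite[Theorem~2.4]{Thi23}, the last term has infinite real rank.
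\end{proof}

\begin{rmk}
Real rank and stable rank do not increase under quotients.
Theorem~\ref{thm:main} therefore holds for every $C^*$-tensor norm.
We have not determined whether $B$ has strict comparison, and we do not know whether a tensor product of two algebras of real rank zero can have finite real rank greater than one.
\end{rmk}

\end{document}
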